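\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\din}{d^{\rm in}}
\newcommand{\dout}{d^{\rm out}}
\newcommand{\eps}{\varepsilon}
\title{The Smallest Dynamic Monopolies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The vertices of a graph are colored white or black, and in every round
each of them adopts the majority color of its neighbors. An initial white
set that eventually makes the whole graph white is a {\em dynamic
monopoly}, or {\em dynamo}. Berger \cite{Berger} found arbitrarily large
graphs with a dynamo of 18 vertices. We show that the best possible
constant is 5. We also solve his problem on the model in which a vertex
needs more than $\rho$ times as many white neighbors as black ones. The
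smallest dynamos in graphs with at least $n$ vertices have size
$\Theta(1)$, $\Theta(n^{3/7})$ or $\Theta(n^{1/2})$, according as $\rho$ is
less than, equal to, or greater than the golden ratio.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph and let $W_0\subseteq V$. Start
with $W_0$ white and $V\setminus W_0$ black. From one round to the next
all vertices are recolored at once: each takes the color held by more than
half of its neighbors, and keeps its own color if there is a tie. The set
$W_0$ is a {\em dynamo} if at some round no vertex is black.

Peleg \cite{Peleg} raised the problem of how small a dynamo in a large
graph can be, and Berger \cite{Berger} proved that 18 vertices can suffice
in graphs of unbounded order. We know of no later improvement of this
constant; see \cite{Z19} and \cite{Z20} for subsequent work on general
graphs. Our main result determines its optimal value.

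\begin{theorem}\label{main}
There are arbitrarily large graphs with a dynamo of 5 vertices. On the
other hand, a graph with a dynamo of at most 4 vertices has at most 245
vertices.
\end{theorem}

Berger also asked whether dynamos of constant size still exist when white
must outnumber black by a factor $\rho>1$. The question is repeated in
\cite{Z20}, and the range $1<\rho\le3$ is left open in \cite{Z19}. In
Section \ref{another} we prove that they exist if and only if
$\rho<\frac{1+\sqrt5}{2}$, and we find the order of magnitude of the
smallest dynamos for every $\rho>1$.

Our notation follows \cite{Berger}. The set of neighbors of $v$ is $N(v)$,
and $d(v)=|N(v)|$. The set of vertices that are white at round $r$ is
$W_r$, and $T_r=W_r\cap W_{r-1}$. A vertex is {\em conquered} if it is
white at all sufficiently late rounds. All our constructions use Berger's
idea of first making vertices white at every second round, and then
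conquering them one after another.

\section{Proof of Theorem \ref{main}}\label{proofmain}

\paragraph{Five vertices suffice.}
For $m\ge3$ let $G_m$ be the graph whose $2m+6$ vertices form the sets
$$A=\{a_1,a_2\},\quad B=\{b_1,b_2\},\quad X=\{x_0,\ldots,x_{m+1}\},\quad
Y=\{y_1,\ldots,y_m\},$$
and whose edges are as follows:
\begin{itemize}
\item each of $a_1,a_2$ is joined to all the other $2m+5$ vertices;
\item $b_j$ is joined to $x_i$ whenever $i\ge j$;
\item $y_i$ is joined to $x_{i-1}$, $x_i$ and $x_{i+1}$.
\end{itemize}
Take $W_0=A\cup B\cup\{x_0\}$. The first rounds are shown below, with 1
for white and 0 for black.
$$
\begin{array}{c|cccccc}
r & A & B & x_0 & x_1\ldots x_{m+1} & y_1 & y_2\ldots y_m\\ \hline
0&1&1&1&0&0&0\\
1&0&0&1&1&1&0\\
2&1&1&0&0&1&1\\
3&1&0&1&1&0&0\\
4&1&1&1&0&1&1
\end{array}
$$

Say that a set {\em forces} a vertex $v$ if it contains more than half of
$N(v)$. The set $A\cup B$ forces every vertex of $X$: it contains 2 of the
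3 neighbors of $x_0$, 3 of the 5 neighbors of $x_1$, and 4 of the at most
7 neighbors of any other $x_i$. The set $X$ forces every $y_i$ (3
neighbors out of 5) and every $b_j$ (at least $m$ neighbors against 2).
Finally, each of
$$X\cup\{y_1\},\qquad A\cup B\cup Y,\qquad A\cup X$$
contains $m+3$ neighbors of $a_j$, and so forces $a_j$. By induction,
$W_r\supseteq A\cup B\cup Y$ for even $r\ge2$ and $W_r\supseteq A\cup X$
for odd $r\ge3$. In particular $a_1$ and $a_2$ are conquered.

Now list the vertices in the order
$$a_1,\,a_2,\;x_0,\;y_1,\,x_1,\;y_2,\,x_2,\;\ldots,\;y_m,\,x_m,\;
b_1,\,b_2,\;x_{m+1}.$$
From $x_0$ on, each vertex is forced by its predecessors. Indeed, $A$
forces $x_0$, the set $A\cup\{x_{i-1}\}$ forces $y_i$, the set
$A\cup\{y_1\}$ forces $x_1$, and $A\cup\{y_{i-1},y_i\}$ forces $x_i$ for
$2\le i\le m$. The last three vertices have degree at least 5 and at most
one later neighbor. Hence every vertex is conquered, and $W_0$ is a dynamo.

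\paragraph{Four vertices do not.}
Let $W_0$ be a dynamo of size $k$ in a graph with $n$ vertices. Add a loop
at every vertex $v$ of even degree, that is, put $v$ itself into $N(v)$.
The game is unchanged, but now all degrees are odd and there are no ties.

We shall count edges along an order of activation, as is usual for
irreversible processes \cite{ABW}, but in the bipartite double cover,
which has been used for reversible processes in \cite{Fazli} and
\cite{SZH}. The cover has two {\em copies} $v^0,v^1$ of each vertex $v$,
and $v^0$ is joined to $u^1$ whenever $u\in N(v)$. For $U\subseteq V$ write
$U^j=\{u^j:u\in U\}$.

Let $\tau(v^j)$ be the first round of parity $j$ at which $v$ is white.
Order the copies linearly so that $\tau$ is nondecreasing, and direct each
edge of the cover from its earlier end to its later end. Denote the
resulting indegree and outdegree by $\din$ and $\dout$, and let
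$\eps=\din-\dout$. All edges at a copy in $W_0^0$ are outgoing. For the
other copies, the definition of $\tau$ gives

\begin{observation}\label{arcs}
If $v^j\notin W_0^0$ and $u\in N(v)$ is white at round $\tau(v^j)-1$, then
the edge $u^{1-j}v^j$ is directed towards $v^j$.
\end{observation}

Thus $\eps\ge1$ outside $W_0^0$. Since the sum of $\eps$ over all copies
is zero,
\begin{equation}\label{total}
2n-k\le\sum_{w\in W_0}d(w).
\end{equation}

Suppose now that $k\le 4\le n$. A superset of a dynamo is a dynamo, so we
may take $k=4$. As in \cite{Berger}, a vertex of $T_{r+1}$ has a neighbor
in $T_r$, because two majorities of one neighborhood must meet. Hence
$T_1$ contains a vertex $s$. This vertex lies in $W_0$, as do more than
half of its neighbors, so $d(s)\le7$. Choose the order so that $s^1$ is
the first copy with $\tau=1$. Write $U=W_0\setminus\{s\}=\{u_1,u_2,u_3\}$,
where $u_1^1,u_2^1,u_3^1$ occur in this order. By (\ref{total}), it will
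be enough to prove

\begin{lemma}\label{degrees}
$d(u_2)\le85$ and $d(u_1)\le149$.
\end{lemma}

{\em Proof:}
Let $I$ be the initial segment of the order that ends with $u_2^1$. It
contains all copies of vertices of $U$ except $u_3^1$. Split
$R=V\setminus U$ into classes $R_{01},R_1,R_0,R_\emptyset$, where the
subscript lists those $j$ for which $v^j\in I$. Note that $s\in R_{01}$.
For $v\in R$ let
$$p(v)=|N(v)\cap\{u_1,u_2\}|,\qquad q(v)=|N(v)\cap\{u_3\}|.$$
Let $c$ be the number of edges between $R^0$ and $R^1$ with exactly one
end in $I$.

No edge enters $I$, so the sum of $\eps$ over $I$ plus the number of edges
leaving $I$ is zero. In this identity, charge to $v\in R$ the values of
$\eps$ at its copies in $I$, the edges leaving $I$ that join a copy of $v$
to $U^0\cup U^1$, and its share $-p(v)-q(v)$ of $\sum_i\eps(u_i^0)$. The
number of these edges is $q$, $p$, $p+2q$ and $2p+q$ in the four classes
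respectively. So the charge is
$$
\gamma(v)=\left\{\begin{array}{ll}
\eps(v^0)+\eps(v^1)-p(v) & \mbox{if } v\in R_{01},\\
\eps(v^1)-q(v) & \mbox{if } v\in R_1,\\
\eps(v^0)+q(v) & \mbox{if } v\in R_0,\\
p(v) & \mbox{if } v\in R_\emptyset.
\end{array}\right.
$$
The identity now says that $\sum_R\gamma+c+\eps(u_1^1)+\eps(u_2^1)$ equals
the number of edges from $U^0$ to $\{u_1^1,u_2^1\}$, which is at most 6.
We have $\gamma(s)\ge-7+1-2=-8$, and $\gamma(v)\ge0$ for $v\ne s$.
Therefore
\begin{equation}\label{twelve}
\sum_{R\setminus\{s\}}\gamma+c\le12,\qquad \eps(u_2^1)\le13.
\end{equation}
In particular $|R_0|\le12$, and at most 12 vertices of
$R_{01}\setminus\{s\}$ have $p(v)<2$.

Next let $F=\{v^1:v\in R_1\}\cup\{v^0:v\in R_0\}$. We claim that at most
$c$ edges join $F$ to $(R^0\cup R^1)\setminus F$. Let $v^ju^{1-j}$ be such
an edge, with $v^j\in F$. If $u^{1-j}\notin I$, the edge is counted by
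$c$. Otherwise $u\in R_{01}$, and the edge $u^jv^{1-j}$ is counted by $c$.
The counted edge has its end in $I$ inside $F$ in the first case and
outside $F$ in the second, so no edge is used twice. This proves the claim.

The sum of $\eps$ over $F$ is the number of edges entering $F$ minus the
number leaving it. All edges between $U^0$ and $F$ enter $F$, so
$$\sum_F\eps\ \ge\ \sum_{R_1}(p+q)-\sum_{R_0}(p+q)-c.$$
Equivalently, $\sum_{R_1}p\le\sum_{R_1\cup R_0}\gamma+c+\sum_{R_0}p$.
Since $p=\gamma$ on $R_\emptyset$, we get from (\ref{twelve}) that
$$\sum_{R_1\cup R_\emptyset}p\ \le\ 12+2|R_0|\ \le\ 36.$$
An edge leaving $u_2^1$ ends at a copy $v^0$ with
$v\in R_1\cup R_\emptyset$. Hence
$$d(u_2)=\eps(u_2^1)+2\dout(u_2^1)\le13+72=85.$$
It follows that $|R_{01}\setminus\{s\}|\le12+85=97$. Counting the
neighbors of $u_1$ in $W_0$, in $R_{01}\setminus\{s\}$, in $R_0$ and in
$R_1\cup R_\emptyset$, we find $d(u_1)\le4+97+12+36=149$.
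$\Box$

\medskip
Since $d(u_3)\le n$, inequality (\ref{total}) gives
$2n-4\le149+85+n+7$. Thus $n\le245$, and Theorem \ref{main} is proved.

\section{Questions and Remarks}\label{remarks}

\begin{question}
Does the constant 5 depend on the rule for ties?
\end{question}

The construction does not depend on it. We used only strict majorities in
$G_m$, so the same five vertices form a dynamo under {\em every} rule for
ties. The corresponding constant in \cite{Berger} is 36.

The lower bound remains true if ties are resolved in favor of black, since
a dynamo for that rule is also a dynamo for ours. It fails if they are
resolved in favor of white: one vertex of an odd cycle is then a dynamo
\cite{Z19}.

\begin{question}
What is the largest order of a graph with a dynamo of 4 vertices?
\end{question}

We do not know. No attempt was made to optimize the number 245.

\section{Another Model}\label{another}

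Fix a real number $\rho>1$, and consider graphs without isolated vertices.
In Berger's {\em $\rho$-model}, a vertex is white at the next round exactly
when it has more than $\rho$ times as many white neighbors as black ones.
Let $f_\rho(n)$ be the least size of a dynamo, in this model, in a simple
graph with at least $n$ vertices.

Berger \cite{Berger} proved that $f_\rho(n)=\Omega(\sqrt n)$ for $\rho>3$,
and outlined a proof that $f_\rho(n)=O(\log n)$ for
$\rho<\frac{257}{256}$. The bound $f_\rho(n)=O(\sqrt n)$ holds for every
$\rho$: take a white clique of size $k$ and attach
$\lceil (k-1)/\rho\rceil-1$ leaves to each of its vertices (see
\cite{Z19}). Put $\varphi=\frac{1+\sqrt5}2$. We prove the following.

\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item If $\rho<\varphi$ then $f_\rho$ is bounded, and its maximum is
$\Theta((\varphi-\rho)^{-3/2})$.
\item If $\rho=\varphi$ then $f_\rho(n)=\Theta(n^{3/7})$.
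\item If $\rho>\varphi$ then $f_\rho(n)=\Theta(\sqrt n)$.
\end{enumerate}

The precise statements are Theorems \ref{below}, \ref{critical} and
\ref{lower}.

The two constructions are easier to describe with positive integer weights
on the edges. Each neighbor is then counted with the weight of its edge,
and a loop of weight $\omega$ makes a vertex its own neighbor with weight
$\omega$.

\begin{lemma}\label{weights}
Let $M$ be even. If a weighted graph with $n$ vertices and all weights
less than $M$ has a dynamo of size $k$, then some simple graph with $Mn$
vertices has a dynamo of size $Mk$.
\end{lemma}

{\em Proof:}
Replace each vertex by a set of $M$ vertices. Replace an edge of weight
$\omega$ by an $\omega$-regular bipartite graph between the two sets, and
a loop of weight $\omega$ by an $\omega$-regular graph inside the set. If
each set starts with the color of the vertex it replaces, it has the color
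of that vertex at every round.
$\Box$

\medskip
From now on a set {\em forces} $v$ if the weight from $v$ to the set is
more than $\rho$ times the remaining weight at $v$. We shall use
consecutive Fibonacci numbers $c$, $b$ and $a=b+c$. They satisfy
\begin{equation}\label{cassini}
(a-\varphi b)(a+b/\varphi)=ac-b^2=\pm1.
\end{equation}
The sign is minus for $b=2,5,13,\ldots$ and plus for $b=3,8,21,\ldots$. In
both sequences each term is less than three times the previous one.

\begin{theorem}\label{below}
Let $1<\rho<\varphi$. In the $\rho$-model there are arbitrarily large
graphs with a dynamo of size at most $1350(\varphi-\rho)^{-3/2}$.
\end{theorem}

{\em Proof:}
Take the least $b$ in the sequence $2,5,13,\ldots$ with
$b^2\ge1/(\varphi-\rho)$. Then $b\le3(\varphi-\rho)^{-1/2}$ and
$ac=b^2-1$. By (\ref{cassini}) we have $0<\varphi-a/b<1/b^2$, and so
$$\rho<\frac ab<\frac bc\le2.$$
Thus each of the ratios $a:b$, $b:c$ and $2:1$ is enough to force a vertex.

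Let $\lambda=b^2/(ac)$ and $L=4b^2+1$, and let $m$ be any positive
multiple of $2(ac)^{L-1}$. The vertices of our weighted graph are
$$g,\quad h_0,\ldots,h_L,\quad y_0,\quad x_i,y_i,u_i,v_i\ \ (1\le i\le m),$$
together with disjoint sets $Z_1,\ldots,Z_L$ of sizes
$|Z_j|=\lambda^{j-1}m/2$. Since $\lambda\ge\exp(1/b^2)$, we have
$|Z_L|\ge18m$. The next table lists all neighbors of the vertices in its
first column, with the weights in parentheses. There are no other edges.
$$
\begin{array}{l|l}
y_0 & y_0\ (b),\quad x_1\ (c)\\
x_i & y_{i-1}\ (c),\quad y_i\ (b-c),\quad h_0\ (c),\quad g\ (b)\\
y_i,\ 1\le i<m & x_i\ (b-c),\quad x_{i+1}\ (c),\quad h_L\ (c)\\
y_m & x_m\ (b-c)\\
z\in Z_j & z\ (b),\quad h_{j-1}\ (c),\quad h_j\ (b)\\
u_i & h_L\ (8b),\quad v_i\ (4b)\\
v_i & u_i\ (4b),\quad g\ (2b)
\end{array}
$$
Let $W_0=\{g,y_0,h_0,\ldots,h_L\}$. The special role belongs to $g$: it is
needed at round 0, and afterwards only at {\em odd} rounds.

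Let $P$ consist of $y_0$, all $x_i$, all $u_i$ and all vertices of the
sets $Z_j$. Let $Q=\{h_0,\ldots,h_L,y_0,\ldots,y_m\}$.

Each of $W_0$ and $Q$ forces every vertex of $P$. Indeed, $y_0$ forces
itself ($b:c$), the pair $h_{j-1},h_j$ forces $z\in Z_j$ ($a:b$), and
$h_L$ forces $u_i$ ($2:1$). The vertex $x_i$ is forced both by
$\{h_0,g\}$ and by $\{h_0,y_{i-1},y_i\}$ ($a:b$ in each case).

Conversely, $P$ forces every vertex of $Q$. It contains all neighbors of
$y_0$, $y_m$ and $h_0,\ldots,h_{L-1}$. The pair $x_i,x_{i+1}$ forces $y_i$
for $1\le i<m$ ($b:c$). The set $Z_L$ forces $h_L$, with weight at least
$18bm$ against at most $9bm$.

So $P$ is white at all odd rounds, and $Q$ at all even rounds $r\ge2$.
Moreover $u_i$ forces $v_i$, and $\{v_1,\ldots,v_m\}$ forces $g$ (both
$2:1$). Hence $g$ is white at all odd rounds $r\ge3$.

We turn to the conquest. The vertex $y_0$ is always white. Suppose that
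$y_{i-1}$ is conquered. The set $\{y_{i-1},g\}$ is white at late odd
rounds and forces $x_i$ ($a:b$). So $x_i$ is white at late even rounds
too, and is conquered. Then $\{x_i,h_L\}$ is white at late even rounds and
forces $y_i$ ($b:c$ for $i<m$, and trivially for $i=m$), so $y_i$ is
conquered. By induction all $x_i$ and $y_i$ are conquered. So is $h_0$,
which is forced by $\{x_1,\ldots,x_m\}$ ($2:1$).

Suppose that $h_{j-1}$ is conquered, and let $z\in Z_j$. The set
$\{h_{j-1},z\}$ is white at late odd rounds and forces $z$ ($a:b$), so $z$
is conquered. The set $Z_j$ forces $h_j$: we have seen this for $j=L$, and
for $j<L$ the ratio is
$$\frac{b|Z_j|}{c|Z_{j+1}|}=\frac b{c\lambda}=\frac ab.$$
By induction all $Z_j$ and $h_j$ are conquered. After $h_L$ come the
$u_i$, then the $v_i$, and finally $g$.

Thus $W_0$ is a dynamo of size $L+3\le5b^2$, for arbitrarily large $m$.
Lemma \ref{weights} with $M=10b$ gives simple graphs with a dynamo of size
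at most $50b^3\le1350(\varphi-\rho)^{-3/2}$.
$\Box$

\begin{theorem}\label{critical}
For each $b$ in the sequence $3,8,21,\ldots$ there is a graph with more
than $2b^7$ vertices that has a dynamo of size $8b^3$ in the
$\varphi$-model. Consequently $f_\varphi(n)=O(n^{3/7})$.
\end{theorem}

{\em Proof:}
Here $ac=b^2+1$, and $a/b>\varphi$ by (\ref{cassini}). Let $L=b^2$. Take a
set $K$ of $b^2$ vertices, vertices $h_1,\ldots,h_L$, and sets
$Z_1,\ldots,Z_L$ with $|Z_j|=b^2(b^2+1-j)$. Put all possible edges and
loops on $K$, each with weight $2b$. Give every $z\in Z_j$ a loop of
weight $b$, an edge of weight $b$ to $h_j$, and an edge of weight $c$ to a
vertex $\pi(z)$. For $j>1$ let $\pi(z)=h_{j-1}$. For $j=1$ choose
$\pi(z)\in K$, using each vertex of $K$ exactly $b^2$ times. Let
$W_0=K\cup\{h_1,\ldots,h_L\}$.

The set $K$ forces each of its vertices, with weight $2b^3$ against
$cb^2$, so it is always white. The pair $\pi(z),h_j$ forces $z\in Z_j$
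($a:b$), and all neighbors of $h_j$ lie in $Z_1\cup\ldots\cup Z_L$. So the
sets $Z_j$ are white at odd rounds and the vertices $h_j$ at even rounds.

If $\pi(z)$ is conquered then so is $z$, because $\{\pi(z),z\}$ forces $z$
($a:b$). Also $Z_j$ forces $h_j$. This is trivial for $j=L$, and for $j<L$
we have
$$\frac{b|Z_j|}{c|Z_{j+1}|}\ge\frac bc\Bigl(1+\frac1{b^2}\Bigr)=\frac ab.$$
Hence $Z_1,h_1,Z_2,h_2,\ldots$ are conquered in turn. We have a dynamo of
size $2b^2$ in a weighted graph with more than $b^6/2$ vertices. Apply
Lemma \ref{weights} with $M=4b$.
$\Box$

\medskip
It remains to prove the matching lower bounds.

\begin{theorem}\label{lower}
Suppose that a graph with $n$ vertices has a dynamo of size $k$ in the
$\rho$-model.
\begin{enumerate}
\item[(a)] If $\rho>\varphi$ then
$n\le\frac{\rho^2-1}{2(\rho^2-\rho-1)}\,k^2$.
\item[(b)] If $\rho=\varphi$ then $n\le24k^{7/3}$.
\item[(c)] If $\rho<\varphi$ and $n$ is large enough in terms of $\rho$,
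then $k\ge\frac1{500}(\varphi-\rho)^{-3/2}$.
\end{enumerate}
\end{theorem}

Call the dynamo $S$, and let $R=V\setminus S$. Order and direct the double
cover as in Section \ref{proofmain}, this time without adding loops. By
Observation \ref{arcs}, the function
$$\delta=\din-\rho\,\dout$$
is positive outside $S^0$. In particular (\ref{total}) still holds. For
$v\in R$ let $s(v)=|N(v)\cap S|$ and $r(v)=|N(v)\cap R|$, and let
$\beta(v)$ be the number of edges directed from $R^0$ to $v^1$. Put
$$e=\sum_{v\in R}s(v),\qquad
\eta=1+\rho-\rho^2=(\varphi-\rho)(\rho+1/\varphi),\qquad
\Delta=\eta e+\rho k^2.$$
The degrees in $S$ sum to at most $e+k(k-1)$, so (\ref{total}) gives
\begin{equation}\label{ne}
2n\le e+k^2.
\end{equation}

\begin{lemma}\label{budget}
$\displaystyle\sum_{v\in R}\bigl(\delta(v^1)+(\rho^2-1)\beta(v)\bigr)
\le\Delta$.
\end{lemma}

{\em Proof:}
Let $B=\sum_R\beta(v)$, and let $B'$ be the number of edges directed from
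$R^1$ to $R^0$. Let $D$ and $D'$ be the numbers of edges directed from
$R^0$ to $S^1$ and from $S^1$ to $R^0$, so that $D+D'=e$. Then
\begin{align*}
\textstyle\sum_{R^1}\delta&=e+B-\rho B',\\
0\le\textstyle\sum_{R^0}\delta&=B'+D'-\rho(B+D),\\
0\le\textstyle\sum_{S^1}\delta&\le k^2+D-\rho D'.
\end{align*}
Adding $\rho$ times the last two lines to the first, we obtain
$$\textstyle\sum_{R^1}\delta\le(1+\rho-\rho^2)e-(\rho^2-1)B+\rho k^2.$$
$\Box$

\medskip
The next two lemmas limit the number of vertices of $R$ with few neighbors
in $S$, and the number with many. Both assume $\frac32\le\rho\le\varphi$.
In this range $\eta\ge2(\varphi-\rho)\ge0$, and Lemma \ref{budget} implies
\begin{equation}\label{simple}
\sum_{v\in R}\bigl(\delta(v^1)+\beta(v)\bigr)\le\Delta.
\end{equation}

\begin{lemma}\label{few}
Let $\frac32\le\rho\le\varphi$, $t\ge1$ and $\eta t^2\le1$. Then at most
$2t\Delta$ vertices $v\in R$ have $s(v)\le t$.
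\end{lemma}

{\em Proof:}
We show that each such vertex contributes at least $\frac1{2t}$ to
(\ref{simple}). This is clear if $\beta(v)\ge1$. Otherwise, writing
$s=s(v)$ and $r=r(v)$, we have $\delta(v^1)=s-\rho r>0$, so $0\le r<s$.
The product
$$(s-\varphi r)(s+r/\varphi)=s^2-sr-r^2$$
is a nonzero integer, and hence $|s-\varphi r|\ge\frac1{2s}$. On the other
hand,
$$s-\varphi r>-(\varphi-\rho)r\ge-\frac{\eta s}2\ge-\frac1{2s}.$$
It follows that $\delta(v^1)\ge s-\varphi r\ge\frac1{2s}\ge\frac1{2t}$.
$\Box$

\begin{lemma}\label{many}
If $\frac32\le\rho\le\varphi$ then $\sum_{v\in R}s(v)^2\le12k\Delta$.
\end{lemma}

{\em Proof:}
Assign the value 1 to each edge directed from $R^0$ to $S^1$, the value
$\rho$ to each edge directed from $S^1$ to $R^0$, and the value 0 to all
other edges. The {\em excess} of a copy is the total value leaving it
minus the total value entering it. A copy in $S^1$ has excess at most $k$,
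since $\delta$ is positive there and at most $k$ edges reach it from $S^0$.

Let $v\in R$. Suppose that $v^0$ sends $q$ edges to $S^1$ and receives
$q'$ edges from $S^1$, so that $q+q'=s(v)$. The positivity of
$\delta(v^0)$ and of $\delta(v^1)$ gives
$$\rho q<r(v)+q',\qquad \rho\, r(v)<q+q'+(1+\rho)\beta(v).$$
Eliminating $r(v)$ and dividing by $1+\rho$, we get
$(\rho-1)q<q'+\beta(v)$. As $\rho(\rho-1)=1-\eta$, the excess of $v^0$ is
$$q-\rho q'\le\eta s(v)+\rho\beta(v).$$
No edge enters an initial segment of the order, so the value leaving it is
the sum of the excesses in it. By (\ref{simple}), this is at most
$$\eta e+\rho\sum_{v\in R}\beta(v)+k^2\le3\Delta.$$
In particular, at most $3\Delta$ edges between $R^0$ and $S^1$ leave any
initial segment.

For each $w\in S$ take the segment ending just before $w^1$ and the
segment ending with $w^1$. This gives a list of $2k$ segments. Arrange the
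$q$ later neighbors of $v^0$ in $S^1$ by their distance from $v^0$ in the
order. The edge to the $i$-th of them leaves at least $2i-1$ segments of
the list: one for that neighbor and two for each nearer one. The same
holds for the edges from the $q'$ earlier neighbors. So the edges between
$v^0$ and $S^1$ leave segments of the list at least
$q^2+q'^2\ge s(v)^2/2$ times in all. Summing over $v$ yields
$\frac12\sum_Rs(v)^2\le2k\cdot3\Delta$.
$\Box$

\medskip
{\em Proof of Theorem \ref{lower}:}

(a) By Lemma \ref{budget} we have $\Delta\ge0$, that is,
$e\le\rho k^2/(\rho^2-\rho-1)$. Substitute this in (\ref{ne}).

(b) Here $\eta=0$ and $\Delta=\varphi k^2$. Lemmas \ref{few} and
\ref{many}, with $t=k^{1/3}$, give
$$n\le k+2t\Delta+\frac{12k\Delta}{t^2}=k+14\varphi k^{7/3}\le24k^{7/3}.$$

(c) Since $\eta\le\sqrt5(\varphi-\rho)$, it is enough to prove that
$k\ge\eta^{-3/2}/136$. Suppose not. As $k\ge1$, we then have
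$\eta<\frac18$, and so $\rho>\frac32$. Also $k$ is bounded in terms of
$\rho$. So for large $n$ inequality (\ref{ne}) gives $\rho k^2\le\eta e$,
and hence $\Delta\le2\eta e$. Lemmas \ref{few} and \ref{many}, with
$t=(8\eta)^{-1/2}$, give
$$e=\sum_{v\in R}s(v)\le2t^2\Delta+\frac{12k\Delta}t
\le\Bigl(\frac12+24\sqrt8\,k\eta^{3/2}\Bigr)e.$$
Thus $k\eta^{3/2}\ge1/(48\sqrt8)>1/136$, a contradiction.
$\Box$

\end{document}
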